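\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\V}{\mathcal V}
\newcommand{\He}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\Sp}{\mathbb S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title[Hypocomplex Structures]{Hypocomplex Structures on Closed Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{intro}
The Cauchy-Riemann equations of a complex manifold of real dimension $2n$
are locally a system of $n$ complex vector fields with two properties: there
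are $n$ independent solutions, and every other solution is a holomorphic
function of these. Any system with these two properties is, in the
terminology of Treves \cite{t}, a hypocomplex structure of rank $n$. It need
not be a complex structure, because the span of the vector fields may contain
real vectors. Nevertheless its germs of solutions at each point form the ring
of convergent power series in $n$ variables. Complex structures impose strong
restrictions on the topology of a closed manifold, beginning with the
existence of an almost complex structure. The problem considered here is
whether any restriction is imposed by the local function theory alone: which
closed manifolds of dimension $2n$ carry a hypocomplex structure of rank~$n$?

What has been available is a supply of examples. Hanges and Jacobowitz
\cite{hj} studied involutive structures on compact manifolds, including
four-dimensional models that are complex only off a hypersurface. Eastwood
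and Graham \cite{eg} pulled back the complex structure of $\C\bP^n$ to the
real blow-up along $\R\bP^n$, and showed that hypocomplexity there amounts to
holomorphic extension from the images of small open sets. Kasuya and Zuddas
\cite{kz}, building on \cite{dkz}, found a complex structure on the
four-ball with strictly pseudoconcave boundary; doubling it produces a
hypocomplex four-sphere. We know of no earlier existence theorem for a
general class of manifolds.

We prove that a hypocomplex structure of half the dimension exists on every
closed orientable four-manifold, and on every closed manifold of even
dimension at least $16$, orientable or not. In these cases, then, there is no
topological restriction at all. In the intermediate even dimensions we prove
existence for all stably parallelizable manifolds, so in particular for all
spheres, standard or exotic. We do not settle the problem for non-orientable
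four-manifolds, or for arbitrary manifolds of dimensions $6$ to~$14$.

The construction starts from a map to a complex manifold which folds along a
hypersurface. The pulled-back structure is hypocomplex where the image of the
fold is concave. For a map to $\C^n$ the maximum principle prevents this from
holding everywhere, but the fold can be made concave apart from sharp creases
of codimension two. Along each crease we insert a copy of a Hopf manifold by
branching. The underlying smooth manifold is unchanged, while the map now
wraps all the way around the crease, and this forces hypocomplexity. The
insertion is a higher-dimensional relative of the bubbling of branched
projective structures (see \cite{gkm}). Its use may be compared with the
elimination of definite folds from maps to surfaces (\cite{s}, \cite{gk}).
The initial maps come from Eliashberg's folding theorem, or from Gromov's
$h$-principle combined with Po\'enaru's pleating argument.

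The criteria for hypocomplexity are recalled in \S\ref{pleats}, where we also
introduce pleated maps and show how to improve them by bending. The insertion
of Hopf manifolds is carried out in \S\ref{hopf}; it reduces the problem to
the existence of a pleated map. Such maps are constructed in \S\ref{exist},
and the results above are collected there as Theorem~\ref{main}.

\section{Pleated Maps}\label{pleats}
We first fix terminology; a general reference is \cite{t}. Manifolds and maps
are smooth unless otherwise stated, $M$ has dimension $2n\ge4$, and $X$ is a
complex manifold of complex dimension~$n$.

Call a map $f$ into $X$ {\em spanning} if at each point the image of $df$
spans the tangent space of $X$ over $\C$. In holomorphic coordinates this
says that $df^1,\ldots,df^n$ are linearly independent over $\C$. If the
domain is open in $M$, their common kernel is then a rank $n$ subbundle
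$\V_f$ of $\C TM$. It is unchanged when $f$ is composed with a local
biholomorphism, and $\V_f\cap\overline{\V_f}$ is the complexification of the
real kernel of $df$. A subbundle $\V\subset\C TM$ which is locally of the
form $\V_f$ is a {\em locally integrable structure of rank $n$}. Its
{\em solutions} are the distributions annihilated by its sections.

\begin{definition}
The structure $\V$ is {\em hypocomplex at $p$} if, writing $\V=\V_f$ near
$p$, every germ of a solution at $p$ is $h\circ f$ for some germ $h$ of a
holomorphic function at $f(p)$. It is {\em hypocomplex} if this holds at
every point.
\end{definition}

In what follows $\xi$ denotes a real linear functional on $\C^n$, and $\xi f$
is its composition with $f$ in a holomorphic chart. If a real function
$\phi$ has a critical point at $p$, we write $\He(\phi)$ for the Hermitian
form $v\mapsto\operatorname{Hess}_p\phi(v,\overline v)$. The real part of a
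homogeneous holomorphic quadratic in $f-f(p)$ contributes nothing to this
form on $\V_f$, so the conditions below do not depend on the chart. We need
two known criteria.

\begin{proposition}\label{crit}
Let $f$ be spanning. Then $\V_f$ is hypocomplex at $p$ in each of the
following cases.
\begin{enumerate}
\item[(i)] The image of every neighborhood of $p$ is a neighborhood of
$f(p)$.
\item[(ii)] For every $\xi\ne0$ with $d(\xi f)_p=0$, the form $\He(\xi f)$
takes a negative value on $(\V_f)_p$.
\end{enumerate}
\end{proposition}

Part (i) is contained in \cite[\S III.5]{t}, where hypocomplexity is shown to
be equivalent to the polynomial hull of the image of every compact
neighborhood being a neighborhood. It rests on the approximation theorem of
Baouendi and Treves \cite{bt}. Part (ii) is the theorem of Baouendi, Chang,
and Treves \cite{bct}: the covectors $\xi$ in question parametrize the
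characteristic set at $p$, and $\He(\xi f)$ is the Levi form up to a nonzero
constant factor.

Call a spanning map $f$ of a $2n$-manifold {\em admissible} if at every point
the forms in (ii) have at least two negative eigenvalues on $\V_f$. Replacing
$\xi$ by $-\xi$, they then have two positive eigenvalues as well. This is an
open condition on the $2$-jet of $f$, invariant under diffeomorphisms of the
domain. It holds vacuously for local diffeomorphisms.

\begin{definition}
Let $M$ be closed. A map $F:M\to X$ is {\em pleated} if there is a closed
hypersurface $S\subset M$, not necessarily connected, such that $F$ is
admissible off $S$ and, in a neighborhood $S\times(-1,1)$,
$$F=f\circ\pi,\qquad \pi(x,t)=(x,t^2),$$
where $f$ is an admissible map defined on $N=S\times(-1,1)$.
\end{definition}

We denote the second coordinate on $N$ by $\rho$, identify $S$ with
$\{\rho=0\}\subset N$, and write $\V=\V_f$ and $\V'=\V\cap\ker d\rho$. Any
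change of $f$ on a compact subset of $N$ which keeps it admissible gives a
new pleated map. In particular we may compose $f$ with a compactly supported
diffeomorphism of $N$. Equivalently, we may keep $f$ and {\em move $S$},
replacing $\{\rho\ge0\}$ by its image under such a diffeomorphism. Every
compactly supported $C^1$-small perturbation of $\rho$ is allowed in this
way.

Call $p\in S$ {\em concave} if $d\rho$ does not vanish on $\V_p$ and
\begin{equation}\label{conc}
\parbox{4.3in}{whenever $\xi\ne0$, $\lambda\ge0$, and
$d(\xi f)=\lambda\,d\rho$ at $p$, the form $\He(\xi f-\lambda\rho)$ takes a
negative value on $\V'_p$.}
\end{equation}
For $\lambda=0$ this follows from admissibility, since $\V'_p$ is a
hyperplane in $\V_p$. Where $f$ is a local diffeomorphism, concavity says
that the Levi form of $S$, as the boundary of $\{\rho\ge0\}$, has a negative
eigenvalue. Normalizing $|\xi|=1$, one sees that concavity is an open
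condition on the $2$-jets of $f$ and~$\rho$.

\begin{lemma}\label{good}
At a concave point, $F$ is spanning and $\V_F$ is hypocomplex.
\end{lemma}
\begin{proof}
The common kernel of the $dF^j$ is $\C\partial_t\oplus\V'$, which has
dimension $n$. We have $d(\xi F)=0$ exactly when $d(\xi f)=\lambda\,d\rho$
for some real $\lambda$. In that case
$\xi F=\lambda t^2+(\xi f-\lambda\rho)\circ\pi$, so
$$\He(\xi F)=2\lambda|dt|^2\oplus\He(\xi f-\lambda\rho)|_{\V'}.$$
The first summand takes a negative value if $\lambda<0$ and the second does
if $\lambda\ge0$. Apply Proposition~\ref{crit}(ii).
\end{proof}

Concavity is produced by the following observation, in which $\sigma$ is a
real function and $Q\subset S$ is compact.
\begin{equation}\label{add}
\parbox{4.3in}{Adding $\kappa\,d\sigma^2$, $\kappa\ge0$, to the second
derivatives of $\rho$ preserves concavity. If $d\rho$ and $d\sigma$ are
linearly independent on $\V$ along $Q$, there is $\kappa_0$ such that for
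$\kappa\ge\kappa_0$ the resulting $2$-jet is concave at every point of $Q$.}
\end{equation}
Indeed, the form in (\ref{conc}) changes by $-\lambda\kappa|d\sigma|^2$. For
each triple $(p,\xi,\lambda)$ with $p\in Q$ and $|\xi|=1$, some $\kappa$
gives a negative value: any $\kappa$ if $\lambda=0$, and a large one
otherwise. This persists for nearby triples and larger $\kappa$, and the
triples form a compact set.

\begin{lemma}\label{bend}
Let $C,Q\subset N$ be compact and let $\sigma$ be a function defined near $Q$
and vanishing on $Q$. Suppose that the points of $C\cap S$ are concave, and
that $d\rho$ and $d\sigma$ are independent on $\V$ along $Q\cap S$. Then
after an arbitrarily $C^1$-small move of $S$, all points of $(C\cup Q)\cap S$
are concave.
\end{lemma}
\begin{proof}
Take $\kappa_0$ from (\ref{add}) for $Q\cap S$, and a cutoff
$0\le\chi\le1$ supported in the domain of $\sigma$ and equal to $1$ near $Q$.
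Put
$$\rho_\delta=\rho+\kappa_0\,\chi\,\delta^2\log\cosh(\sigma/\delta).$$
Up to an error $O(\delta)$, the $2$-jet of $\rho_\delta$ is that of $\rho$
with $\kappa\,d\sigma^2$ added, where
$\kappa=\kappa_0\chi\cosh^{-2}(\sigma/\delta)$. Here
$0\le\kappa\le\kappa_0$, and $\kappa=\kappa_0$ on $Q$. So as $\delta\to0$ the
$2$-jets at points of $(C\cup Q)\cap\{\rho_\delta=0\}$ approach a compact set
of concave jets.
\end{proof}

The independence hypothesis is $C^1$-open, so the lemma can be applied to
finitely many sets $Q$ in succession. We use it first to deal with the
singularities of $f$. This step is needed only for part (c) of
Theorem~\ref{main}.

\begin{proposition}\label{sing}
A pleated map can be modified so that $f$ is a local diffeomorphism at every
point of $S$ which is not concave.
\end{proposition}
\begin{proof}
We may suppose that $f$ has singular points, so that $n\ge4$. Let $\Sigma^c$
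be the set where $\ker df$ has dimension $c$. By Thom's transversality
theorem we may assume that $j^1f$ is transverse to the rank strata near $S$,
so that $\Sigma^c$ is there a submanifold of codimension $c^2$. We may also
assume that $f|_S$ is spanning, because the complex $n\times(2n-1)$ matrices
of rank less than $n$ have real codimension $2n$. This means that $d\rho$
vanishes on no fiber of $\V$ along $S$.

We treat $c\ge2$ by descending induction. Suppose that the points of $S$ with
$\dim\ker df>c$ are concave. After a $C^\infty$-small move, $S$ is also
transverse to $\Sigma^c$. The non-concave points of $S\cap\Sigma^c$ form a
compact set. At such a point $\V'+\overline{\V'}$ has dimension at least
$2n-2-c$, so the real covectors annihilating $\V'$ form a space of dimension
at most $c+2$. But $d\rho$ and the conormals of $\Sigma^c$ span a space of
dimension $c^2+1>c+2$. Hence some local function $\sigma$ vanishing on
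$\Sigma^c$ has $d\sigma\ne0$ on $\V'$. Finitely many applications of
Lemma~\ref{bend}, to compact pieces of $\Sigma^c$, complete the inductive
step.

Now consider $\Sigma^1$, which is defined locally by $\sigma=\det df$. At a
point of $\Sigma^1$ let $k$ span $\ker df$ and let $\xi_0\ne0$ satisfy
$d(\xi_0f)=0$. Then $d\sigma$ is a nonzero multiple of
$\operatorname{Hess}(\xi_0f)(k,\cdot)$, so it ranges over all covectors as
the second derivatives of $f$ vary. Call a point of $S\cap\Sigma^1$
{\em exceptional} if $d\rho$ and $d\sigma$ are dependent on $\V$.

The restriction of a real covector to $\V$ is an arbitrary element of
$\R\times\C^{n-1}$, the first entry being its value on $k$. Two such elements
are dependent over $\C$ only if they are dependent over $\R$, or their first
entries vanish and the remaining parts are dependent over $\C$. Each
alternative has codimension $2n-2$. With the equations $\rho=\sigma=0$, the
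exceptional jets of $(f,\rho)$ therefore form a semialgebraic set of
codimension $2n$. After a $C^\infty$-small perturbation of $(f,\rho)$, the
exceptional points are isolated in $\Sigma^1$, and $S$ is transverse to
$\Sigma^1$. We can arrange in addition that at each exceptional point
\begin{equation}\label{gen}
\text{there is no $\eta$ with $d(\eta f)=d\sigma$ and
$\He(\eta f-\sigma)|_{\V'}=0$.}
\end{equation}
To see this, take coordinates $x$ centered at the point with
$k=\partial_{x_1}$, and add to $f$ the cubic term
$x_1q(x_2,\ldots,x_{2n})e$, where $q$ is a quadratic form and
$\xi_0(e)\ne0$. The $2$-jet of $f$ is unchanged, and that of $\sigma$ changes
by a fixed nonzero multiple of $q$. The forms $\He(q)|_{\V'}$ fill a space of
dimension at least $(n-2)^2>1$, while the functionals $\eta$ with
$d(\eta f)=d\sigma$ form at most a line. So failure of (\ref{gen}) raises the
codimension, now among $3$-jets, above $2n$.

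The points with $c\ge2$ are still concave, so only finitely many exceptional
points fail to be concave. Let $p$ be one. We claim that $p$ is concave for
$\rho+m\sigma$ for some $m\in\R$. With at most one exception for $m$, the
differential of this function is nonzero on $\V_p$, with kernel $\V'_p$. If
$d\rho(k)$ and $d\sigma(k)$ are not both zero, choose $m$ so that it is also
nonzero on $k$; then only $\lambda=0$ occurs in (\ref{conc}). Otherwise write
$d\rho=d(\eta_0f)$ and $d\sigma=d(\eta_1f)$ at $p$, and let $A_0,A_1,A$ be
the restrictions to $\V'_p$ of
$$\He(\eta_0f-\rho),\qquad\He(\eta_1f-\sigma),\qquad\He(\xi_0f).$$
The form $A$ is indefinite. If the claim fails, then for all large $|m|$
there is $t_m$ with $A_0+mA_1+t_mA\ge0$. Since $A$ is indefinite, $t_m/|m|$
is bounded. Letting $m\to\pm\infty$ along subsequences gives
$A_1+t_+A\ge0$ and $-A_1+t_-A\ge0$. Adding these shows $t_-=-t_+$, so
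$A_1+t_+A=0$, contrary to (\ref{gen}). This proves the claim.

Take coordinates near $p$ which include $\rho$ and $\sigma$, and replace
$\rho$ by $\rho+m\chi a(\sigma)$. Here $a(\sigma)=\sigma$ near $0$,
$\sup|a|$ is small, and $\chi$ is a cutoff equal to $1$ near $p$ and
independent of $\rho$ near $S$. Its support is to contain no other
exceptional point and no point with $c\ge2$. The new hypersurface is a graph
over the old one, so this is a move of $S$. Along $\Sigma^1$ it leaves $\rho$
unchanged and adds a multiple of $d\sigma$ to $d\rho$. Hence the exceptional
points are the same as before, and $p$ is now concave. When this has been
done for each $p$, the non-concave singular points form a compact subset of
$S\cap\Sigma^1$ containing no exceptional point. Lemma~\ref{bend} removes
them.
\end{proof}

\section{Insertion of Hopf Manifolds}\label{hopf}
For $\nu>1$ let $H$ be the Hopf manifold obtained from $\C^n\setminus\{0\}$
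by identifying $Z$ with $\nu Z$. It is diffeomorphic to
$\Sp^1\times\Sp^{2n-1}$. In coordinates $(z,w)\in\C^{n-1}\times\C$, the
formula
\begin{equation}\label{j}
j(z,w)=\Big[\exp\Big(\frac{\log\nu\,\log z_1}{2\pi i}\Big)
(1,z_2,\ldots,z_{n-1},w)\Big]
\end{equation}
defines a local biholomorphism from $\{z_1\ne0\}$ to $H$. It takes a loop
around $\{z_1=0\}$ to a generator of $\pi_1(H)$. Given $0<s'<s''$, it is
injective on $\{s'\le|z_1|\le s''\}$ if $\nu$ is close enough to~$1$.

We shall modify $j$ using a family of planar maps, in which a branch point
travels to the boundary of a rectangle. Let $\Pi$ be the closed upper
half-plane together with $\infty$, and let
$R=\{\zeta:|\Re\zeta|\le e,\ 0\le\Im\zeta\le1\}$ for some $e>0$.

\begin{lemma}\label{plane}
There is a smooth family of maps $g_\tau:R\to\Pi$, $0\le\tau\le1$, with the
following properties.
\begin{enumerate}
\item Each $g_\tau$ is the identity near the vertical sides and maps the top
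side homeomorphically onto itself; $g_0$ is the identity near the top side.
\item The preimage of $\partial\Pi$ is the bottom side. Near it, $g_\tau$ is
independent of $\tau$ and extends to a local diffeomorphism commuting with
complex conjugation.
\item There is a small smooth function $a(\tau)\ge0$ with $a(1)=0$ such that
$g_\tau$ is an orientation-preserving local diffeomorphism except at
$\zeta=i-i\sqrt{a(\tau)/3}$. Near these pairs $(\tau,\zeta)$,
\begin{equation}\label{cubic}
g_\tau(\zeta)=i+(\zeta-i)^3+a(\tau)(\zeta-i).
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The map $J(\zeta)=\frac12(\zeta-\zeta^{-1})$ is a double cover of $\Pi$ by
itself, branched at its fixed point $i$. It takes $\Pi\cap\{|\zeta|>1\}$
bijectively to $\Pi\setminus[0,i]$; call the inverse the outer branch. The set
$$\Omega=\{\zeta\in\Pi:|\zeta|\le1\text{ or }J(\zeta)\in R\}$$
is a closed disc with piecewise smooth boundary and interior angle $3\pi/2$
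at $i$. Choose a homeomorphism $\varphi:R\to\Omega$ which is a diffeomorphism
away from $i$, equals the outer branch near the vertical sides, and satisfies
$J\varphi(\zeta)=i+(\zeta-i)^3$ near $i$. Require also that it extend across
the bottom side so as to commute with conjugation. These conditions can be
met in a neighborhood of $\partial R$, and the germ of a diffeomorphism along
the boundary of a two-dimensional disc extends over the disc.

Let $\chi$ be a real cutoff, equal to $1$ near $i$ and supported where the
cubic formula holds. For $0\le a\le a_0$ with $a_0$ small, the maps
$J\varphi+a\chi(\zeta)(\zeta-i)$ have only the critical point described in
(3). For $a=a_0$ the map restricts to a diffeomorphism between neighborhoods
of the top side, equal to the identity near its ends. By uniqueness of
collars it can be made the identity near the top side, by precomposing with
an isotopy of $R$ supported away from the critical point and the other three
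sides. Concatenate the two deformations and reverse the parameter.
\end{proof}

We can now pass from a pleated map to a hypocomplex structure.

\begin{theorem}\label{insert}
If a closed manifold $M$ of dimension $2n\ge4$ has a pleated map to a complex
$n$-manifold, then it has a hypocomplex structure of rank~$n$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{sing}. Then $F$ is spanning everywhere, and by
Proposition~\ref{crit} and Lemma~\ref{good}, $\V_F$ is hypocomplex except
possibly on the compact set $K\subset S$ of non-concave points. Near $K$ we
regard $N$ as a complex manifold by means of $f$.

About each point of $K$ choose holomorphic coordinates $(z,w)$, $w=u+iv$, in
which $\{\rho\ge0\}$ is $\{v\ge h(z,u)\}$. The complex tangent spaces of $S$
project isomorphically onto the $z$-space. Replacing $w$ by $w+z_1$ if
necessary, we may assume that $du$ does not vanish on them. For small $r$ we
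call
$$B=\{|z_1|<r,\ldots,|z_{n-1}|<r,\ |u|<r,\ v=h(z,u)\}$$
a box. Its walls are the parts of $\overline B$ where $|z_l|=r$ for some $l$,
or $u=\pm r$, or $\Re z_1=0$. The defining function of each wall has
differential independent of $d\rho$ on $\V$.

Cover $K$ by boxes $B_1,\ldots,B_L$. Apply Lemma~\ref{bend} to the walls,
thickened in the $v$-direction, preserving concavity outside the thickened
boxes. This changes each function $h$ slightly, and afterwards $K$ is still
covered by the boxes and meets no wall. Consequently the sets
$$K_l=K\cap B_l\setminus(B_1\cup\cdots\cup B_{l-1})$$
are compact and partition $K$. Choose disjoint open sets $U_l\supset K_l$ in
$S$ such that $\overline{U_l}$ is a compact subset of
$B_l\setminus\{z_1=0\}$, disjoint from
$\overline{B_1},\ldots,\overline{B_{l-1}}$. The boxes are treated one at a
time by the following lemma.

\begin{lemma}\label{plug}
Let $U$ be open and relatively compact in $B\setminus\{z_1=0\}$, and suppose
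that its non-concave points form a compact set. For arbitrarily small
$\epsilon>0$ put
$$W=\{|z_l|<r\text{ for all $l$},\ |u|<r,\ 0\le v-h<\epsilon,\ z_1\ne0\}.$$
Then for suitable $\nu$ there is a map $\Phi:W\to H$, equal to $j$ outside a
compact set meeting $B$ only in $U$, such that $\Phi\circ\pi$ is spanning and
defines a hypocomplex structure at all points lying over
$U\cup(W\setminus B)$.
\end{lemma}

Since $j$ is a local biholomorphism, $\V_{\Phi\circ\pi}$ agrees with $\V_F$
outside a compact subset of $\pi^{-1}(W)$, and so may be substituted for it.
Do this for $l=L,L-1,\ldots,1$ in turn. When we come to $B_l$, the previous
changes are supported over a compact set disjoint from $\overline{B_l}$, so
we can choose $\epsilon$ to make $W$ avoid them. The final structure is
hypocomplex on each $U_l$ and off $S$. Near the remaining points of $S$,
which are concave, it has not been changed.
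\end{proof}

\begin{proof}[Proof of Lemma~\ref{plug}]
We construct $\Phi$ as a composition $\Psi\circ\Theta\circ G$. The
diffeomorphism $\Psi$ provides coordinates on $H$, the homeomorphism $\Theta$
makes the boundary concave apart from creases, and $G$ branches along the
creases.

{\em The diffeomorphism $\Psi$.} Write $z_1=se^{i\theta}$, and choose
$0<s'<s''<r$ with $s'<s<s''$ on $\overline U$. Use
$(z_2,\ldots,z_{n-1},u,v-h)\in\R^{2n-2}$ as the remaining real coordinates.
In this $\R^{2n-2}$ choose a smoothly bounded compact convex body $P$ which
satisfies the inequalities defining $W$ and has a flat face in $\{v=h\}$
containing the projection of $\overline U$. Identify a neighborhood of $P$
diffeomorphically with a ball so that, in polar coordinates
$(\varrho,\omega)$ with $\omega\in\Sp^{2n-3}$, we have $P=\{\varrho\le1\}$.

Regard $(s,\varrho\omega)$ as a point of
$\R^{2n-1}\cup\{\infty\}=\Sp^{2n-1}$. Then
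$$T=\{s'\le s\le s'',\ \varrho\le1\}$$
is a subset both of $W$ and of $\Sp^1\times\Sp^{2n-1}$, and a slightly larger
region $T^+$ of the same shape still lies in the holomorphic chart. For $\nu$
near $1$, the map (\ref{j}) embeds $T^+$ in $H$, and the core circle
generates $\pi_1(H)$. In dimension at least four, homotopic embedded circles
are isotopic. Two tubular neighborhoods of a circle differ by an ambient
isotopy and a loop in $O(2n-1)$, and such a loop acts on
$\Sp^1\times\Sp^{2n-1}$. Hence $j|_{T^+}$ extends to a diffeomorphism
$\Psi:\Sp^1\times\Sp^{2n-1}\to H$.

Put $y=(\theta,\omega)$ and $x=1-\varrho$. Near $U$, the functions $(y,s,x)$
are coordinates in which $W=\{x\ge0\}$.

{\em The homeomorphism $\Theta$.} Let $\chi(y,s)$, with $0\le\chi\le1$, have
compact support in $U$ and equal $1$ near its non-concave points. Let
$\eta\in C_c^\infty(-1,1)$ equal $1$ near $0$, let $\psi(t)=t-t^2/4$, and for
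parameters $\Lambda,\ell>0$ set
$$\alpha(s,x)=\Lambda\ell^2\,\eta(x/\ell)\,
\psi\Big(\sqrt{\sin^2(s/\ell)+x^2/\ell^2}\Big).$$
This function is smooth except on the creases
$$\Gamma_k=\{s=s_k,\ x=0\}\cong\Sp^1\times\Sp^{2n-3},\qquad s_k=k\pi\ell.$$
Between the creases, with $t=|\sin(s/\ell)|$,
$$-\partial_s^2\alpha(s,0)=\Lambda(\tfrac12+t-t^2)\in[\Lambda/2,\Lambda].$$
So for fixed $\Lambda$, up to an error $O(\ell)$, the $2$-jet of
$x-\chi\alpha(s,0)$ there is that of $x$ with $\kappa\,ds^2$ added, where
$\chi\Lambda/2\le\kappa\le\chi\Lambda$. Also $ds$ is nonzero on the complex
tangent spaces of $U$. By (\ref{add}), we can choose first $\Lambda$ large
and then $\ell$ small so that
\begin{equation}\label{arch}
\parbox{4.3in}{the region $\{x\ge\chi\alpha(s,0)\}$ is concave at each
boundary point with $(y,s)\in U$, except for the points of
$\bigcup_k\Gamma_k\cap\operatorname{supp}\chi$.}
\end{equation}

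Consider only those $k$ for which $\Gamma_k$ meets
$\operatorname{supp}\chi$, and put $I_k=\{|s-s_k|\le\pi\ell/2\}$. If $\ell$
is small there are functions $b_k(y)$ and $\tau_k(y)$ with values in $[0,1]$
such that
\begin{gather*}
b_k=1\text{ near }\{y:(y,s_k)\in\operatorname{supp}\chi\},\\
\tau_k=1\text{ near }\operatorname{supp}b_k,\qquad
\operatorname{supp}\tau_k\times I_k\subset U.
\end{gather*}
Let $\mu(t)$ be smooth and nondecreasing, equal to $e^{-1/t}$ near $0$ and to
$1$ for $t\ge\ell$. In terms of $\zeta=s-s_k+i\varrho$, the crease $\Gamma_k$
is $\{\zeta=i\}$. Define $\Theta_1$ on each set $\{|\zeta-i|\le\ell\}$ by
fixing $y$ and multiplying $\zeta-i$ by $1-b_k(y)+b_k(y)\mu(|\zeta-i|)$, and
define
$$\Theta_2(y,s,x)=(y,s,x+\chi(y,s)\alpha(s,x)).$$
Extend both by the identity to $\Sp^1\times\Sp^{2n-1}$. Since
$\partial_x\alpha=O(\ell)$, both are homeomorphisms for small $\ell$. They
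fix the creases pointwise and are local diffeomorphisms off them.

The composition $\Theta=\Theta_2\circ\Theta_1$ is smooth. Indeed, the
derivatives of $\alpha$ of order $q\ge1$ are $O(|\zeta-i|^{1-q})$, and where
$\Theta_2$ fails to be smooth, $\Theta_1$ multiplies $\zeta-i$ by
$e^{-1/|\zeta-i|}$. Every derivative of $\alpha\circ\Theta_1$ is therefore
bounded there by this exponential times a power of $|\zeta-i|^{-1}$. Note
that near $U$, $\Theta$ maps $\{x\ge0\}$ onto the region in (\ref{arch}).
Note also that
\begin{equation}\label{id}
\text{$\Theta$ is the identity near $(y,s_k,x)$ whenever $\tau_k(y)\ne1$.}
\end{equation}

{\em The branched map $G$.} Take the family of Lemma~\ref{plane} with
$e=\pi\ell/2$. Define $G:T\to\Sp^1\times\Sp^{2n-1}$ on each slab
$\{s\in I_k\}$ by
$$G(y,\zeta)=(y,g_{\tau_k(y)}(\zeta)),$$
and as the inclusion elsewhere. By (1) these definitions fit together. By (2)
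the map is well defined and is a local diffeomorphism along the axis
$\varrho=0$, including the points sent to $\infty$. Its critical points are
thus exactly those given by (3).

Set $\Phi=\Psi\circ\Theta\circ G$ on $T$ and $\Phi=j$ on $W\setminus T$. Both
$G$ and $\Theta$ are the identity near $\partial T\setminus U$. So $\Phi$ is
smooth, and it equals $j$ outside a compact set meeting $B$ only in $U$. It
remains to examine $\Phi\circ\pi$ over a point $q\in T$ which lies in $U$ or
has $\varrho<1$.

We shall use the following fact. At a point of $T$ with $\varrho>0$, let $E$
be a real $(2n-2)$-plane on which $ds=0$ and $dy$ is injective. Then $E$
spans $\C^n$ over $\C$. For $E\cap\ker d\theta$ is a real hyperplane in the
complex space $\ker dz_1$, and so spans it, while $E$ also contains a vector
on which $dz_1\ne0$. In particular this applies to the tangent planes of the
creases.

Suppose first that $q=(y,\zeta)$ is a critical point of $G$. Then $G$ maps
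every neighborhood of $q$ in $T$ onto a neighborhood of $G(q)$. If
$a(\tau_k(y))>0$, then $q$ is an interior point, and this follows from
(\ref{cubic}) and the continuity of roots. If $a(\tau_k(y))=0$, then
$q\in\Gamma_k\cap U$. For small $a$ and $c$ the three roots of $Z^3+aZ=c$ are
small and have sum zero, so one has $\Im Z\le0$, and this gives the
assertion. As $\Psi\circ\Theta$ is a homeomorphism, $\Phi\circ\pi$ satisfies
the condition of Proposition~\ref{crit}(i) over $q$.

It is also spanning there. If $a>0$, the critical value in (\ref{cubic}) and
the derivative of (\ref{cubic}) with respect to $\tau$ at the critical point
are both purely imaginary. Thus $G(q)$ has $s=s_k$, so $\Theta$ is the
identity near $G(q)$ by (\ref{id}), and $dG$ takes the $y$-directions to a
plane $E$ as above. If $a=0$, then $\Phi=j$ along $\Gamma_k$ near $q$. This
part of $\Gamma_k$ lies in $S$, so the image of $d(\Phi\circ\pi)$ contains
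$dj(T_q\Gamma_k)$.

Next suppose that $q$ is not critical and has $\varrho<1$. Then $G\circ\pi$
is a local diffeomorphism over $q$, so $\Phi\circ\pi$ is a local
homeomorphism. Either $\Theta$ is a local diffeomorphism at $G(q)$, or $G(q)$
lies on a crease, whose tangent plane is fixed by $d\Theta$. In both cases
$\Phi\circ\pi$ is spanning, and Proposition~\ref{crit}(i) applies.

Finally suppose that $q\in U$ is not critical. Then $G$ is a diffeomorphism
from a neighborhood of $q$ in $W$ to a neighborhood of $G(q)\in U$ in $W$. If
$G(q)\in\Gamma_k$, then $\tau_k(y)\ne1$, because the only point of the top
side which $g_1$ sends to $i$ is its critical point. By (\ref{id}), $\Theta$
is therefore a local diffeomorphism at $G(q)$ in all cases, and
$\Theta G(q)$ is not among the points excluded in (\ref{arch}). So $\Phi$
maps $W$ near $q$ diffeomorphically onto a region with concave boundary, and
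Lemma~\ref{good} applies.
\end{proof}

\begin{remark}
The Hopf manifold cannot be replaced by $\C^n$. Real parts of solutions of a
hypocomplex structure obey the strong maximum principle
\cite[\S III.5]{t}, so on a closed manifold the structure is never defined by
a single map to $\C^n$. In the inserted copies of $H$ the coordinate $z_1$
becomes multivalued and the other coordinates acquire poles.
\end{remark}

\section{The Existence Theorem}\label{exist}
We have two sources of pleated maps. The first is the equidimensional folding
theorem of Eliashberg \cite{el} (see also \cite{a}), in the following form.
If $M$ is closed, $\dim_\R X=\dim M$, and $\phi:M\to X$ is a map with
\begin{equation}\label{stable}
TM\oplus\R\cong\phi^*TX\oplus\R,
\end{equation}
then $\phi$ is homotopic to a map whose only singularities are folds. Here
$M$ and $X$ are orientable, so the fold locus is two-sided, and near it the
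map has the form $f(x,t^2)$ with $f$ a local diffeomorphism. It is therefore
pleated.

Condition (\ref{stable}) restricts the characteristic classes of $M$. In high
dimensions the singular points allowed to an admissible map remove this
restriction.

\begin{proposition}\label{high}
Every closed connected manifold of dimension $2n\ge16$ has a pleated map to
$\C^n$.
\end{proposition}
\begin{proof}
We first construct a section of the bundle of admissible $2$-jets. After
choosing a torsion-free connection, this amounts to a real linear map
$A:TM\to\C^n$ and a symmetric bilinear map $B:TM\times TM\to\C^n$, which play
the roles of the first and second derivatives. Choose $A$ generically. Its
image spans $\C^n$ at every point, since the contrary has codimension $2n+2$.
The pairs $(p,\xi)$ with $|\xi|=1$, $\xi A_p=0$, and $\dim\ker A_p=c$ form a
manifold of dimension
\begin{equation}\label{dim}
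2n-c^2+c-1.
\end{equation}
Let $\V$ be the kernel of the complex linear extension of $A$.

For $l=1,2,3$ let $\alpha_l$ be a combination of the components of $A$ with
smooth complex coefficients. Let $\beta_l(\xi)$ be a complex $1$-form on $M$
depending real linearly on $\xi$. Define $B$ by
$$\xi B(Y,Y)=\Re\sum_{l=1}^3\alpha_l(Y)\,\beta_l(\xi)(Y),\qquad Y\in TM.$$
Since the $\alpha_l$ vanish on $\V$, for $v\in\V$ we have
$$\xi B(v,\overline v)=\tfrac12\Re\sum_{l=1}^3
\overline{\overline\alpha_l(v)}\;\beta_l(\xi)(v).$$
This is the pull-back of a Hermitian form of signature $(3,3)$ by the map
$(\overline\alpha,\beta(\xi)):\V_p\to\C^6$. It has two negative eigenvalues
provided this map has rank at least $5$.

At a given pair $(p,\xi)$, the $\beta_l(\xi)$ restrict to arbitrary linear
forms on $\V_p$. The $\overline\alpha_l$ restrict to arbitrary forms
vanishing on the $c$-dimensional space $\V_p\cap\overline{\V_p}$. Rank at
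most $4$ means that there is a two-dimensional space of linear relations
among the six forms. Let $i$ be the dimension of its subspace of relations
involving only the $\overline\alpha_l$. For $i=0,1,2$, such spaces form
families of complex dimension $8,6,2$, and each imposes $2n-ic$ independent
complex linear conditions. So rank at most $4$ has real codimension at least
$$\min\{4n-16,\ 4n-2c-12,\ 4n-4c-4\}.$$
Subtracting (\ref{dim}) from these three numbers gives
$$2n+c^2-c-15,\qquad 2n+c^2-3c-11,\qquad 2n+c^2-5c-3,$$
all positive when $n\ge8$. By parametric transversality, generic $\alpha_l$
and $\beta_l$ thus give a section of admissible jets.

We now use Gromov's theorem \cite[\S2.2.2]{g}. It states that for an open,
diffeomorphism-invariant condition on jets over an open manifold, the space
of maps satisfying the condition includes into the space of sections
satisfying it as a weak homotopy equivalence. Write $M=M_0\cup M_1$, where
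$M_1$ is an open ball, $M_0$ is the complement of a smaller closed ball, and
$M_0\cap M_1=\Sp^{2n-1}\times(-2,2)$, the last coordinate $r$ increasing
towards the center of $M_1$. There are admissible maps on $M_0$ and on $M_1$
whose jets are homotopic to our section. Their restrictions to
$M_0\cap M_1$ are therefore joined by a path of admissible maps.

Choose points $f_0,\ldots,f_m$ along this path, starting and ending with the
two restrictions. Fix a function $\chi(r)$ equal to $0$ for $r\le-\frac12$
and to $1$ for $r\ge\frac12$. If the subdivision is fine enough, each map
$(1-\chi)f_{l-1}+\chi f_l$ is admissible. Following Po\'enaru \cite{p},
replace the collar by a longer one along which $r$ runs back and forth
between $-1$ and $1$, with nondegenerate turning points and $m$ ascents. Use
$(1-\chi)f_{l-1}+\chi f_l$ on the $l$th ascent and $f_l$ on the descent which
follows it. Together with the maps on the rest of $M_0$ and $M_1$, this
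defines a map on $M$ which is pleated along the turning spheres.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $2n\ge4$. Then $M$ carries a
hypocomplex structure of rank $n$ in each of the following cases:
\begin{enumerate}
\item[(a)] $M$ is an orientable four-manifold;
\item[(b)] $M$ is stably parallelizable, or more generally {\rm(\ref{stable})}
holds for some map to a complex $n$-manifold;
\item[(c)] $2n\ge16$.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $M$ is connected. By Theorem~\ref{insert}, case (b)
follows from the folding theorem and case (c) from Proposition~\ref{high}.
For (a) we verify (\ref{stable}) with $X=\C\bP^2$.

Orient $M$ and let $\sigma$ be its signature. The intersection lattice has a
characteristic vector of square $\sigma$. Indeed, by Donaldson's theorem
\cite{d} and the classification of indefinite unimodular forms, the lattice
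is either diagonal with entries $\pm1$, or even and indefinite. In the first
case take the sum of the basis vectors. In the second, $8$ divides $\sigma$
and there are vectors $e_1,e_2$ with $e_1^2=e_2^2=0$ and $e_1e_2=1$; take
$2e_1+(\sigma/4)e_2$.

Since $w_2(M)$ has an integral lift, and any two characteristic vectors
differ by twice a lattice vector, we obtain $c\in H^2(M;\mathbb Z)$ reducing
to $w_2(M)$ with $c^2[M]=\sigma$. By cellular approximation, $c$ is the
pull-back of the hyperplane class by a map $\phi:M\to\C\bP^2$. The bundle
$\phi^*T\C\bP^2$ has $w_2=w_2(M)$, and its first Pontryagin class is
$3c^2=p_1(M)$ by the signature theorem. Oriented bundles of rank five over
$M$ are determined by $w_2$ and $p_1$ \cite{dw}; the class $w_4$ is fixed by
the congruence $p_1\equiv\mathcal P(w_2)+2w_4\pmod4$, where $\mathcal P$ is
the Pontryagin square. Hence (\ref{stable}) holds.
\end{proof}

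\begin{remark}
The dimension of $\V\cap\overline\V$ cannot in general be kept constant. On
$\Sp^{2n}$ a constant positive dimension would give a nonzero proper
subbundle of the tangent bundle, which the Euler class forbids. Dimension
zero would give an almost complex structure, which exists only on $\Sp^2$
and $\Sp^6$.
\end{remark}

\end{document}
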